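# The Barrier Between Electroweak Vacua In An Effective Theory With A Heavy Higgs Boson

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Zhang, Young and Lee found numerically that one dimension 8 operator makes the energy of the spherically symmetric sphaleron diverge with the Higgs boson mass $m_H$. We study the barrier between vacua itself, with no ansatz, for the three dimension 8 operators quartic in $D_\mu\Phi$. At zero Weinberg angle we prove that the barrier grows like $m_H^{1/2}$ whenever their static energy dominates the Skyrme term, and we bound it from both sides at every $m_H$. For custodially symmetric operators of non-negative energy this condition is also necessary for a divergence. The result includes operators allowed by the positivity bounds, for which a zero of the Higgs field need not carry any quartic energy. The barrier still diverges at nonzero Weinberg angle.

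&nbsp;

In the standard model (SM) the sphaleron of Klinkhamer and Manton [1] has energy $E^{sphal}=(4\pi v/g)B$, where $v$ is the Higgs vacuum expectation value and $g$ the SU(2) coupling. The factor $B$ rises only from 1.5 to 2.7 as $m_H^2=2\lambda v^2$ goes from zero to infinity. For a heavy Higgs boson this solution is not the top of the barrier between vacua, since less symmetric solutions lie below it [2].

Zhang, Young and Lee [3] added the operator $\{(D_\mu\Phi)^\dagger D^\mu\Phi\}^2$ and obtained $E^{sphal}\sim(\lambda/g^2)^{1/4}$. They related this to the infinite energy found by Klinkhamer and Boguta [4] in the non-linear model. Their evidence is a numerical minimization and a trial function, both within the spherical ansatz. Neither bounds the barrier from below.

Later studies of higher dimension operators also use symmetric ansätze [5]. So does the work on electroweak skyrmions, with a frozen [6] or a dynamical [7] Higgs field. Analytic lower bounds are known for Skyrme models with a potential [8] or a gauge field [9], but they concern fields of fixed length in a fixed topological sector. In this paper we derive a lower bound for all paths between vacua, along which the Higgs field must pass through zero, and we construct paths which match its order.

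The effective Lagrangian is

$$
{\cal L}^{eff}={\cal L}_{SM}+\frac1{\Lambda^4}\sum_{i=1}^3k_i{\cal O}_i , \tag{1.a}
$$

$$
\begin{aligned}
{\cal O}_1&=(D_\mu\Phi^\dagger D_\nu\Phi)(D^\nu\Phi^\dagger D^\mu\Phi),\\
{\cal O}_2&=(D_\mu\Phi^\dagger D_\nu\Phi)(D^\mu\Phi^\dagger D^\nu\Phi),\\
{\cal O}_3&=(D_\mu\Phi^\dagger D^\mu\Phi)^2 .
\end{aligned}\tag{1.b}
$$

We consider static bosonic fields. As in Ref. [3], we set the Weinberg angle $\theta_W$ to zero, and we restore it later. Lengths are measured in units of $1/gv$ and energies in units of $v/g$.

It is convenient to regard $\phi=(\sqrt2/v)(\tilde\Phi,\Phi)$ as a quaternion and $A=-\frac i2g\,\vec\tau\cdot\vec W$ as an imaginary quaternion. Then $D\phi=d\phi+A\phi$ and $F=dA+A\wedge A$. The energy functional is

$$
E=\int d^3x\,\Big\{2|F|^2+\tfrac12|D\phi|^2+\mu(1-|\phi|^2)^2+Q\Big\},\qquad
\mu=\frac{\lambda}{4g^2}=\frac{m_H^2}{32M_W^2}, \tag{2}
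$$

where $|F|^2=\sum_{i<j}|F_{ij}|^2$ and $Q$ comes from the new operators.

To write $Q$, define real matrices by $S_{ij}+iN_{ij}=(2/v^2)(D_i\Phi)^\dagger D_j\Phi$, so that ${\rm tr}\,S=|D\phi|^2$. Put

$$
\sigma=\sum_{i<j}(S_{ii}S_{jj}-S_{ij}^2),\qquad
\nu=\sum_{i<j}N_{ij}^2,\qquad
\Delta={\rm tr}\,S^2-\tfrac13({\rm tr}\,S)^2 . \tag{3}
$$

Here $\sigma$ is the Skyrme term. The Schwarz inequality gives $0\le\nu\le\sigma$ and $\Delta\ge0$, and one has $|D\phi|^4=3\sigma+\frac32\Delta$. With $c_i=g^2v^4k_i/4\Lambda^4$,

$$
Q=-(c_1+c_2+c_3)|D\phi|^4+2(c_1+c_2)(\sigma-\nu)+4c_2\,\nu . \tag{4}
$$

The energy functional of Ref. [3] is the case $Q=c|D\phi|^4$ with $c>0$ [10].

By a *path* we mean a smooth family $(A_t,\phi_t)$, $0\le t\le1$, equal to $(0,1)$ outside some ball [11]. It starts at the vacuum $(0,1)$ and ends at a vacuum $(-dU\,U^{-1},U)$, where $U$ is SU(2)-valued and has nonzero degree. No symmetry is imposed. The barrier is

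$$
E^{bar}=\inf_{\rm paths}\ \max_t\,E(A_t,\phi_t). \tag{5}
$$

We shall compare it with the SM sphaleron energy at infinite Higgs boson mass,

$$
E_\infty=\inf_f\,4\pi\int_0^\infty dr\,\Big\{4f'^2+\frac8{r^2}f^2(1-f)^2+(1-f)^2\Big\}, \tag{6}
$$

where $f(0)=0$ and $f(\infty)=1$. Its value is about $4\pi\times2.7$ [1], and the choice $f=r^2/(r^2+3)$ shows that $E_\infty\le2\sqrt3\,\pi^2$.

Our results are the following four statements. The first is the main one.

**(I)** *Suppose that $\kappa\sigma\le Q\le\bar c\,|D\phi|^4$ with $\kappa>0$. Then for every $\mu>0$,*

$$
E^{bar}\ \ge\ 2\sqrt2\,\pi^2\Big(\frac{18\kappa}{9\kappa+128}\Big)^{3/4}\mu^{1/4}, \tag{7.a}
$$

$$
E^{bar}\ \le\ \max\big\{E_\infty,\ 16\pi\,\bar c^{\,3/4}\mu^{1/4}\big\}+C\sqrt{\bar c}, \tag{7.b}
$$

*where $C$ is an absolute constant. The ratio $E^{bar}/\mu^{1/4}$ is non-increasing in $\mu$ and tends to a finite limit $K>0$.*

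For the functional of Ref. [3] we may take $\kappa=3c$ and $\bar c=c$. This gives

$$
14.6\,c^{3/4}\,(1+27c/128)^{-3/4}\le K\le50.3\,c^{3/4}. \tag{8}
$$

**(II)** *In the custodially symmetric case $c_1=c_2$, write $Q=\kappa\sigma+\kappa'\Delta$ and suppose $Q\ge0$, that is, $\kappa,\kappa'\ge0$. Then the barrier diverges as $\mu\to\infty$ if and only if $\kappa>0$. If $\kappa>0$, then $K\le30\,\kappa^{3/4}$ for every $\kappa'$. If $\kappa=0$, then $E^{bar}\le9\pi^2$ for every $\mu$.*

Causality and analyticity require $c_2\ge0$, $c_1+c_2\ge0$ and $c_1+c_2+c_3\ge0$ [12]. The next statement covers this cone, apart from two rays.

**(III)** *If $c_1+c_2+c_3>0$, then $E$ is unbounded below and $E^{bar}=0$. If $c_1+c_2+c_3=0$, $c_2>0$ and $c_1+c_2>0$, then (I) applies with $\kappa=\min\{2(c_1+c_2),4c_2\}$, and $K<66$ however large the coefficients are.*

The coefficient in (7.a) exceeds 46.9 for large $\kappa$, so in that limit $K$ is fixed within a factor of about 1.4.

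**(IV)** *For $0<\theta_W<\pi/2$ all the upper bounds above remain valid. If $Q\ge c|D\phi|^4$ with $c>0$, then $E^{bar}\ge0.6\,c^{3/4}\mu^{1/4}$. If only $Q\ge\kappa\sigma$ with $\kappa>0$, then $E^{bar}\ge C(\kappa,\theta_W)\,\mu^{1/10}$ for $\mu\ge1$, with $C(\kappa,\theta_W)>0$.*

We begin with the lower bound (7.a). It is not enough to know that $\phi$ vanishes somewhere on the path, because $\sigma=0$ when $A=0$ and $\phi$ is real. Instead we use the Higgs field to build a second gauge field $A'$. It connects the same two vacua as $A$, but its field strength is confined to the region $|\phi|<1$.

Where $\phi\ne0$, write $\phi=\rho n$ with $|n|=1$, and set $a=(Dn)n^{-1}$. This is a gauge covariant one-form with imaginary quaternion values. From $D(an)=D^2n=Fn$ we get $Da=F+a\wedge a$.

Fix $\epsilon>0$. Choose a smooth function $\psi(z)$ which vanishes near $z=0$, equals 1 for $z\ge1$, and satisfies

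$$
0\le\psi'(z)\le\tfrac43(1+\epsilon)(1-z)^{1/3}\qquad(0\le z\le1).
$$

This is possible because the right side has integral $1+\epsilon$. Define

$$
A'=A-\psi(\rho^2)\,a . \tag{9}
$$

A similar interpolation, with an extra coordinate in place of $\rho$, is used in Ref. [9] to derive gauged Skyrme models from Yang-Mills theory. The field $A'$ is smooth everywhere. It equals $A$ outside the ball and at both ends of the path, since $a=0$ there. Its field strength is

$$
F'=(1-\psi)F-d\psi\wedge a-\psi(1-\psi)\,a\wedge a . \tag{10}
$$

The last two terms are controlled by the Skyrme term alone. To see this, introduce the three-vectors

$$
P_{ij}=\rho\,(a_j\,\partial_i\rho-a_i\,\partial_j\rho),\qquad T_{ij}=\rho^2\,a_i\times a_j ,
$$

which are orthogonal to each other. Since $D_i\phi=(\partial_i\rho+\rho a_i)n$, we have $\sigma=\sum_{i<j}(|P_{ij}|^2+|T_{ij}|^2)$. Also

$$
(d\psi\wedge a)_{ij}=2\psi'P_{ij},\qquad(a\wedge a)_{ij}=2T_{ij}/\rho^2 .
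$$

Let $p=(1-\rho^2)^{1/3}$ for $\rho\le1$ and $p=0$ otherwise. Integrating the bound on $\psi'$ gives $1-\psi\le(1+\epsilon)p$ and $\psi\le\frac43(1+\epsilon)\rho^2$. Hence $2\psi'$ and $2\psi(1-\psi)/\rho^2$ are both at most $\frac83(1+\epsilon)^2p$. It follows that

$$
|F'|\le(1+\epsilon)^2\,p\,\big(|F|+\tfrac83\sqrt\sigma\big)
\le(1+\epsilon)^2\,p\,\Gamma^{1/2}\,(2|F|^2+\kappa\sigma)^{1/2}, \tag{11}
$$

where $\Gamma=\frac12+\frac{64}{9\kappa}$.

Now put $X=\int(2|F|^2+\kappa\sigma)$ and $Y=\mu\int(1-\rho^2)^2$, so that $X+Y\le E$. As in Ref. [8], we apply the Hölder and arithmetic-geometric mean inequalities:

$$
(1+\epsilon)^{-3}\int|F'|^{3/2}\ \le\ \Gamma^{3/4}X^{3/4}\Big(\frac Y\mu\Big)^{1/4}
\ \le\ \frac{(3\Gamma)^{3/4}}{4\mu^{1/4}}\,E . \tag{12}
$$

It remains to show that $\int|F'|^{3/2}$ cannot stay small along the path. This integral is conformally invariant, so we move $A'$ to the unit sphere $S^3$ by stereographic projection.

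We use the spectral flow theorem [13]. If a family of SU(2) gauge fields on a closed spin three-manifold has its endpoints related by a gauge transformation $U$, then the net number of eigenvalues of the doublet Dirac operator which cross zero is $\pm\deg U$. Therefore, for some $t$, the Dirac operator of $A'_t$ has a zero mode $\Psi$.

A zero mode requires a minimum field strength. The argument is that of Frank and Loss [14], who treat U(1) fields, and we repeat it to obtain the SU(2) constant. The Lichnerowicz formula on $S^3$ gives

$$
\tfrac12\nabla^2|\Psi|^2\ge|\nabla\Psi|^2+\big(\tfrac32-\sqrt3\,|F'|\big)|\Psi|^2 , \tag{13}
$$

because the spin-field coupling has norm at most $\sum_{i<j}|F'_{ij}|\le\sqrt3\,|F'|$.

Let $w=(|\Psi|^2+\delta^2)^{1/2}$ with $\delta>0$, and at a given point choose the first axis along $\nabla w$. The Dirac equation gives $|\nabla_1\Psi|^2\le2(|\nabla_2\Psi|^2+|\nabla_3\Psi|^2)$, and so $|\nabla w|^2\le|\nabla_1\Psi|^2\le\frac23|\nabla\Psi|^2$. For $u=\sqrt w$ this yields

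$$
u\nabla^2u=\frac1{2w}\Big(\tfrac12\nabla^2w^2-\tfrac32|\nabla w|^2\Big)
\ge\big(\tfrac32-\sqrt3\,|F'|\big)\frac{|\Psi|^2}{2w}.
$$

We integrate over $S^3$ and use $u^2-\delta\le|\Psi|^2/w\le u^2$ to find

$$
\int\big(|\nabla u|^2+\tfrac34u^2\big)\le\frac{\sqrt3}2\,\|F'\|_{3/2}\,\|u\|_6^2+\frac32\pi^2\delta .
$$

By the sharp Sobolev inequality on $S^3$ [15], the left side is at least $\frac34(2\pi^2)^{2/3}\|u\|_6^2$. Letting $\delta\to0$ we obtain

$$
\int|F'|^{3/2}\ge2\pi^2\Big(\frac{\sqrt3}2\Big)^{3/2}. \tag{14}
$$

At this value of $t$, Eqs. (12) and (14) give $E\ge(1+\epsilon)^{-3}\,2\sqrt2\,\pi^2\,\Gamma^{-3/4}\mu^{1/4}$. The path and $\epsilon$ were arbitrary, so (7.a) is proved.

The upper bounds come from explicit paths. We describe them with piecewise smooth profiles, whose corners can be rounded at an arbitrarily small cost in energy. The position $x$ and its direction $\hat x$ are regarded as imaginary quaternions.

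For (7.b), set $\ell=\sqrt{\bar c}$. Let $\Theta_{\alpha\beta}(r)$ equal $\alpha$ for $r\le\ell$, equal $\beta$ for $r\ge2\ell$, and be linear in between. The path has two stages. In the first, $A=0$ and $\alpha$ runs from 0 to $\pi$ in

$$
\phi=\begin{cases}\cos\alpha+\hat x\,h(r)\sin\alpha,& r\le\ell,\\ \exp(\hat x\,\Theta_{\alpha0}),& r\ge\ell,\end{cases}
\qquad h=\min\{r/\Omega,1\}, \tag{15}
$$

with $\Omega\le\ell$. This is the linear profile of Refs. [1,3].

In the shell $\ell\le r\le2\ell$ we have $|\phi|=1$ and $|D\phi|\le C/\ell$. The energy of the shell, together with the kinetic energy inside it, is thus at most $C(\ell+\bar c/\ell)=2C\sqrt{\bar c}$. The remaining terms are at most

$$
4\pi\sin^4\alpha\,\Big(\frac{7\bar c}{\Omega}+\frac8{105}\,\mu\,\Omega^3\Big). \tag{16}
$$

At the minimizing radius $\Omega_*$ this is at most $16\pi(392/405)^{1/4}\,\bar c^{\,3/4}\mu^{1/4}$. We take $\Omega=\min\{\Omega_*,\ell\}$. If $\Omega_*>\ell$, the first term of (16) is $O(\sqrt{\bar c})$ and the second is smaller than at $\Omega_*$. In either case the first stage obeys (7.b). It ends at $(0,U)$, where $U=\exp(\hat x\,\Theta_{\pi0})$ has degree $\pm1$.

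For the second stage take a profile $f$ in (6) with $0\le f\le1$ and $f=1$ at large $r$. These restrictions do not change the infimum. Let $\chi=1$ for $r\le2\ell$ and $\chi=1-f(r-2\ell)$ beyond. Let $\beta$ run from 0 to $\pi$ in

$$
\phi=1,\qquad A=\chi\,U_\beta^{-1}dU_\beta,\qquad U_\beta=\exp(\hat x\,\Theta_{\pi\beta}). \tag{17}
$$

After a gauge transformation by $U$, this family starts at $(0,U)$ and ends at $(-dU\,U^{-1},U)$.

For $r\le2\ell$ the field strength vanishes and the energy is again $O(\sqrt{\bar c})$. For $r\ge2\ell$ the term $Q$ contributes at most $8\pi\bar c/\ell$, and the other terms give

$$
4\pi\int_{2\ell}^\infty dr\,\Big\{(4\chi'^2+\chi^2)\sin^2\beta+\frac8{r^2}\chi^2(1-\chi)^2\sin^4\beta\Big\}.
$$

This does not exceed the functional in (6). Taking the infimum over $f$ proves (7.b).

Finally, rescaling lengths by $\mu^{-1/4}$ gives the exact relation

$$
\frac{E^{bar}}{\mu^{1/4}}=\inf_{\rm paths}\max_t\Big\{E_0+\frac1{2\sqrt\mu}\int|D\phi|^2\Big\},\qquad
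E_0=\int\big\{2|F|^2+Q+(1-|\phi|^2)^2\big\}. \tag{18}
$$

The right side is non-increasing in $\mu$. Since $\int|D\phi|^2$ is bounded on each path, the limit is $K=\inf\max E_0$. This completes the proof of (I).

For (II), the divergence at $\kappa>0$ follows from (I). For the upper bounds we use a family of conformal maps, on which $\Delta$ vanishes:

$$
A=0,\qquad\phi=1-2s\,(1+x/R)^{-1},\qquad0\le s\le1 . \tag{19}
$$

One finds

$$
S_{ij}=\frac{4s^2R^2}{(R^2+r^2)^2}\,\delta_{ij},\qquad1-|\phi|^2=\frac{4s(1-s)R^2}{R^2+r^2},
$$

and therefore

$$
E=6\pi^2s^2R+\frac{6\pi^2\kappa s^4}R+16\pi^2\mu\,s^2(1-s)^2R^3 . \tag{20}
$$

At $s=1$ the field $\phi=U$ is SU(2)-valued and has degree $\pm1$. We complete the path by keeping $\phi=U$ and taking $A=-t\,dU\,U^{-1}$, $0\le t\le1$. Then $D\phi=(1-t)dU$ is still conformal. Writing $\sigma_U$ for the Skyrme density of $(0,U)$, we have

$$
2|F|^2=8t^2(1-t)^2\sigma_U\le\tfrac12\sigma_U . \tag{21}
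$$

So the last stage has $E\le6\pi^2R+(3+6\kappa)\pi^2/R$.

To bring this family into our class of paths, replace $\phi$ by $1+\zeta(x/L)(\phi-1)$, where $\zeta$ is a smooth cutoff equal to 1 on the unit ball. Before the last stage, deform $\phi$ linearly to $\phi/|\phi|$. For $r\ge L$, both $1-|\phi|^2$ and $d\phi$ remain $O(r^{-2})$. The energy changes by $O(1/L)$, uniformly for $R$ in a compact subset of $(0,\infty)$.

If $\kappa=0$, we raise $s$ to 1 at a fixed $R\le\min\{1,\mu^{-1/3}\}$, then increase $R$ to 1, and then carry out the last stage. Up to $O(1/L)$, the energy never exceeds $9\pi^2$.

If $\kappa>0$, we estimate $K$ from $E_0$, which consists of the last two terms of (20) with $\mu=1$. Their minimum over $R$ is

$$
2^{15/4}\pi^2\kappa^{3/4}s^{7/2}(1-s)^{1/2}<29.5\,\kappa^{3/4},
$$

the left side being largest at $s=7/8$. The minimizing $R$ increases from 0 to $\infty$ with $s$. Restricting it to $[R_0,R_1]$ adds at most $\pi^2R_0^3+6\pi^2\kappa/R_1$, and the last stage has $E_0\le(3+6\kappa)\pi^2/R_1$. Taking $R_0$ small and $R_1$ large proves (II).

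For (III), note that $A=0$ and real $\phi$ give $Q=-(c_1+c_2+c_3)|\nabla\phi|^4$.

Suppose first that $c_1+c_2+c_3>0$. A real bump $\phi=1+t\,\zeta(x/\ell)$ has energy at most $a_1t^2\ell-a_2t^4/\ell+a_3\mu\ell^3$, with positive constants $a_i$. As $\ell\to0$, its maximum over $0\le t\le1$ tends to zero and its value at $t=1$ tends to $-\infty$. Given any path, we can create such a bump far away, run through the path, and then remove the bump. Hence $E^{bar}=0$.

Suppose next that $c_1+c_2+c_3=0$. The stated value of $\kappa$ follows from (4) and $0\le\nu\le\sigma$. To bound $K$, deform $\phi$ linearly, with $A=0$, from 1 to a real profile $0\le h\le1$ which vanishes for $r\le R$ and equals 1 for $r\ge R+\delta$. Then switch on $A=-t\,dU\,U^{-1}$, where $U=\exp\{\pi\hat x(1-r/R)\}$ for $r\le R$ and $U=1$ outside.

Since $A\phi=0$, the term $Q$ vanishes throughout. Since $Uh=h$, the resulting field is the gauge transform of $(0,h)$ by $U$, and we finish with the gauge transform of the first step reversed. Now

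$$
\int\sigma_U=\frac{4\pi}R\Big(\pi^2+\int_0^1\frac{\sin^4\pi y}{y^2}\,dy\Big)\le\frac{5\pi^3}R .
$$

Using (21) and letting $\delta\to0$, we get

$$
K\le\min_R\Big(\frac{5\pi^3}{2R}+\frac{4\pi}3R^3\Big)<66 , \tag{22}
$$

which proves (III).

We now restore the hypercharge field, as a real one-form $b$. The covariant derivative becomes $D\phi=d\phi+A\phi-\phi\,{\bf i}\,b$, with ${\bf i}$ a fixed imaginary unit quaternion, and the energy density acquires the term $2\cot^2\theta_W\,|db|^2$. Along a path, $b$ vanishes outside a ball and at both ends. The paths above, with $b=0$, give the same upper bounds as before.

On every path $\phi$ has a zero, since otherwise the degree of $\phi/|\phi|$ could not change. Take the zero as the origin, and on a ray from it define $r_0$ by $\int r^2\rho'^4dr=1/(27r_0)$. The Hölder inequality gives $\rho(r)\le(r/r_0)^{1/4}$, and so

$$
\int dr\,r^2\big\{c\rho'^4+\mu(1-\rho^2)^2\big\}\ge\frac c{27r_0}+\frac{\mu r_0^3}{84}\ge\frac4{27}\,84^{-1/4}\,c^{3/4}\mu^{1/4}. \tag{23}
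$$

We have $|\nabla\rho|\le|D\phi|$, so integration over directions proves the first lower bound in (IV). The same estimate applies to the ansatz of Ref. [3], and proves the lower bound in the asymptotic law reported there.

For the second lower bound, let $M>0$ be the maximal energy on a path. Constants may now depend on $\kappa$ and $\theta_W$. Choose $\psi$ and a second smooth function $\eta$, both with values in $[0,1]$, vanishing near $z=0$ and equal to 1 for $z\ge\frac12$. Define $A'$ by (9) and put $\phi'=\eta(\rho^2)\,n$.

Equation (10) acquires the extra term $\psi\,n{\bf i}n^{-1}db$. The covariant derivative of $\phi'$ in the fields $(A',b)$ is

$$
D'\phi'=\{d\eta+\eta(1-\psi)a\}\,n ,
$$

which vanishes outside the set $\Sigma=\{\rho^2\le\frac12\}$. Thus

$$
\|F'\|_2^2+\|db\|_2^2+\|D'\phi'\|_2^2\le CM,\qquad{\rm vol}\,\Sigma\le4M/\mu . \tag{24}
$$

The field $F'$ no longer vanishes outside $\Sigma$, so we give the auxiliary fermions a mass $m>0$. On a flat cubic torus which contains the ball and has side at least $1/m$, consider

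$$
{\cal H}=\begin{pmatrix}{\cal D}_{A'}&m\phi'\\ m\phi'^\dagger&-{\cal D}_b\end{pmatrix}, \tag{25}
$$

where ${\cal D}_{A'}$ and ${\cal D}_b$ are the doublet Dirac operators coupled to $A'$ and to ${\bf i}b$.

The endpoints of this family are conjugate for every $m$, so its spectral flow can be computed at $m=0$. The first block gives $\pm\deg U$. The second gives zero, because $b$ traces a contractible loop. Hence ${\cal H}$ has a zero mode $\Psi$ for some $t$.

The diagonal blocks of ${\cal H}^2$ are ${\cal D}^2+m^2\eta^2$, and the off-diagonal blocks are multiplication operators of norm at most $Cm|D'\phi'|$. For $u=|\Psi|$, the Lichnerowicz formula and $|\nabla u|\le|\nabla\Psi|$ give

$$
Z\equiv\int(|\nabla u|^2+m^2u^2)\le m^2\int_\Sigma u^2+C\int\big(|F'|+|db|+m|D'\phi'|\big)u^2 .
$$

The Sobolev inequality on the torus gives $\|u\|_6^2\le CZ$, and by interpolation $\|u\|_4^2\le Cm^{-1/2}Z$. With (24) and the Hölder inequality we obtain

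$$
1\le C\Big\{m^2\Big(\frac M\mu\Big)^{2/3}+\Big(\frac Mm\Big)^{1/2}+mM^{1/2}\Big(\frac M\mu\Big)^{1/6}\Big\}. \tag{26}
$$

Choosing $m=4C^2M$ leaves $1\le C'(M^{8/3}\mu^{-2/3}+M^{5/3}\mu^{-1/6})$. For $\mu\ge1$ this forces $M\ge C''\mu^{1/10}$, and (IV) is proved.

These results bear on the applications proposed in Ref. [3]. For dynamical symmetry breaking, they show that the barrier between two vacua is infinite in the limit $\mu\to\infty$ whenever $Q\ge\kappa\sigma$ with $\kappa>0$. What diverges is the cost of changing the Higgs winding number. The second stage (17) changes the Chern-Simons number at an energy independent of $\mu$, and run backwards it takes a vacuum to a field with one unit of skyrmion number. This agrees with the anomalous production and decay of skyrmions discussed in Refs. [6,7].

For baryogenesis, the relevant feature of (7.b) is that its two main terms enter as a maximum and not as a sum. For small $\bar c$, the barrier exceeds $E_\infty$ by at most $O(\sqrt{\bar c})$ until $\mu$ is of order $\bar c^{\,-3}$. By then the core of (15) has $\bar c\,|D\phi|^2\sim(\bar c\mu)^{1/2}\gg1$, and operators of still higher dimension may matter. Like those of Ref. [3], our statements concern the classical theory defined by (1).

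To summarize, we have proved without any symmetry assumption that $E^{bar}=(K+o(1))\,\mu^{1/4}$ at $\theta_W=0$ whenever the quartic energy dominates the Skyrme term, with explicit bounds on $K$. In the custodially symmetric theory, the Skyrme component alone decides whether the barrier diverges.

Some questions remain open. We have not found $K$ exactly, or shown that a solution attains the barrier. On the two rays of the positivity cone where $Q\propto\nu$ or $Q\propto\sigma-\nu$ we have only the upper bounds. For $\theta_W\ne0$ and operators which dominate $\sigma$ but not $|D\phi|^4$, the exponent of $\mu$ is located only between $1/10$ and $1/4$.

&nbsp;
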